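# Rényi thermostatistics of non-commuting charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maximize Rényi's entropy of order $\alpha<1$ for a quantum lattice system with short-range interactions, given the Kolmogorov-Nagumo averages of any finite number of charges. The charges need not commute. For $\alpha$ near 1 the thermodynamic limit exists in every dimension and obeys a variation principle, with an error of order $(1-\alpha)^2$. For spin chains, classical systems and on-site charges the limit exists for all $0<\alpha<1$. Commutators lower the entropy below its Gibbs value at first order in $1-\alpha$. For three charges the loss is proportional to the volume of an ideal hyperbolic tetrahedron. The Heisenberg model serves as an example.

Keywords: Kolmogorov-Nagumo mean, Rényi entropy, thermodynamic limit, non-commuting charges, Lobachevsky function.

## 1 Introduction

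We study the maximum of Rényi's entropy when the Kolmogorov-Nagumo (KN) averages of several extensive quantum observables, called charges, are prescribed.

The formalism is the Rényi thermostatistics of Naudts and Czachor [1,2]. They solved the problem with one classical constraint and showed that entropy and average energy are additive on product distributions. The maximizers are not products, and they left the existence of the thermodynamic limit open. Later work developed the Legendre structure and the non-equilibrium theory [3,4]. Large-system limits have been studied for Rényi entropy with *linear* constraints [5,6]. Non-commuting charges have been studied with linear averages and von Neumann entropy [7,8], where the variation principle has the same form as for commuting charges. We know of no earlier treatment of non-commuting KN constraints.

Here the thermodynamic limit is proved for interacting quantum systems with any finite number of constraints, and the resulting entropy density $s_\alpha$ is compared with the Gibbs entropy density $s_G$. Commutators turn out to contribute a term proportional to the volume of the system. For three charges with inverse temperatures $\beta_1,\beta_2,\beta_3>0$, whose sum $B$ is less than the scale $\beta_0$ of the KN average, we find

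$$
s_\alpha=s_G-(1-\alpha)\,\beta_0B\,|\kappa|\,\frac{\mathrm{Vol}}{2\pi^2}+o(1-\alpha). \tag{1}
$$

Here $\kappa$ is the equilibrium density of $i[Q_1-Q_3,Q_2-Q_3]$, and $\mathrm{Vol}$ is the volume of the ideal hyperbolic tetrahedron with dihedral angles $\pi\beta_j/B$. The result holds in every dimension and does not require a unique phase.

Several ideas are borrowed. Sums of tensor powers of two non-commuting matrices were analysed by Frenkel, Mosonyi, Vrana and Weiner [9]. The curvature argument of section 3.2 is an approximate many-body version of the one used in complex interpolation [10]. The lower bound on the entropy rests on Poletsky's disc theorem [11]. The Monge-Ampère identity of section 4.3 is known from the dimer model [12]. The same hyperbolic volume occurs for a single Heisenberg pair at large $\hbar$ in work of Mariño and Zakany [13].

Section 2 sets up the problem and proves that the limit exists. Section 3 derives the variation principle. Section 4 solves it to first order and gives two examples. Section 5 discusses the scope of the results. Two technical facts are proved in the appendix. We set $k_B=1$.

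## 2 A general formalism

### 2.1 Optimization problem

Each site of $\mathbb Z^d$ carries a space $\mathbb C^D$. Fix translation-invariant Hermitian interactions $\Phi_1,\dots,\Phi_m$ of finite range. In a cube $\Lambda$ with side $L$ and $N=L^d$ sites put

$$
Q_j=\sum_{X\subset\Lambda}\Phi_j(X),\qquad C_{jk}=i[Q_j,Q_k].
$$

The $C_{jk}$ also derive from translation-invariant interactions of finite range.

Fix $0<\alpha<1$ and $\beta_0>0$, and write

$$
\lambda=(1-\alpha)\beta_0,\qquad r=\frac{\alpha}{1-\alpha},\qquad r\lambda=\alpha\beta_0 .
$$

For a density matrix $\rho$, the entropy and the KN average of [1] become

$$
S_\alpha(\rho)=\frac{\ln\operatorname{Tr}\rho^\alpha}{1-\alpha},\qquad
\langle Q\rangle_\rho=\frac1\lambda\ln\operatorname{Tr}\rho\,e^{\lambda Q}.
$$

The thermodynamic entropy is

$$
S_N(u)=\max\{S_\alpha(\rho):\ \langle Q_j\rangle_\rho=Nu_j,\ j=1,\dots,m\}. \tag{2}
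$$

Normalization is treated as one more constraint by setting $Q_0=0$ and $u_0=0$.

Call $u$ *admissible* if there is $\delta>0$ with the following property. For each $j=0,\dots,m$ and all large $N$, some density matrix $\tau_j$ satisfies

$$
\langle Q_j\rangle_{\tau_j}-Nu_j\ \ge\ \langle Q_k\rangle_{\tau_j}-Nu_k+\delta N\qquad\text{for all }k\ne j. \tag{3}
$$

Every interior point of the set of attainable limits of $N^{-1}(\langle Q_1\rangle,\dots,\langle Q_m\rangle)$ is admissible. To see this, raise $u_j$ slightly if $j\ge1$, and lower all components if $j=0$.

### 2.2 Gibbs entropy

We use the following standard facts [14, section 6.2]. The translation-invariant states $\nu$ of the infinite system form a compact convex set. The von Neumann entropy density $s(\nu)$ is affine and upper semicontinuous. The densities

$$
q_j(\nu)=\lim\nu(Q_j)/N,\qquad \Omega_{jk}(\nu)=\lim\nu(C_{jk})/N
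$$

are affine and continuous. For the Hamiltonian $H$ of any translation-invariant finite-range interaction,

$$
\lim N^{-1}\ln\operatorname{Tr}e^{-H}=\max_\nu\,[\,s(\nu)-\lim\nu(H)/N\,]. \tag{4}
$$

The maximizers are KMS states, hence stationary under the dynamics generated by $H$.

Let $\mathcal U\subset\mathbb R^m$ be the interior of the range of $(q_1,\dots,q_m)$. The Gibbs entropy

$$
s_G(u)=\max\{s(\nu):q(\nu)=u\}
$$

is concave. Its set of maximizers is denoted $\mathcal G(u)$.

### 2.3 Subsystems

There is a constant $J$ such that, for any $Y_0,\dots,Y_n$ chosen among the $Q_j$ and $C_{jk}$,

$$
\big\|[Y_n,[\dots,[Y_1,Y_0]\dots]]\big\|\le n!\,J^{n+1}N. \tag{5}
$$

The factor $N$ is absent if $Y_0$ is a single term $\Phi_j(X)$. Indeed, suppose that each local term involves at most $R$ sites and that the terms containing a given site have total norm at most $g$. After $k$ commutators each term involves at most $(k+1)R$ sites. The next commutator therefore costs a factor $2gR(k+1)$, and $J=2gR$ will do.

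From now on assume one of the following.

- **(a)** $\lambda\le1/J$.
- **(b)** $d=1$.
- **(c)** For each $j$, the terms of $\Phi_j$ commute among themselves.

Case (c) includes classical systems and on-site charges. In each case $\|e^{tQ_j}\Phi_j(X)e^{-tQ_j}\|$ is bounded for $|t|\le\lambda/2$, uniformly in $\Lambda$ and $X$. This follows from (5) in case (a), is Araki's theorem [15] in case (b), and is trivial in case (c).

Pack $n=\lfloor L/\ell\rfloor^d$ subcubes of side $\ell$ into $\Lambda$, and let $Q_j^0$ be the sum of their charges. The difference $Q_j-Q_j^0$ consists of $N\,O(1/\ell+\ell/L)$ terms. The operator $U(t)=e^{tQ_j^0}e^{-tQ_j}$ satisfies

$$
U'(t)=-U(t)\,e^{tQ_j}(Q_j-Q_j^0)e^{-tQ_j}.
$$

Gronwall's inequality, applied to $U$ and $U^{-1}$ at $t=\lambda/2$, gives

$$
e^{-\lambda N\epsilon}e^{\lambda Q_j^0}\le e^{\lambda Q_j}\le e^{\lambda N\epsilon}e^{\lambda Q_j^0},\qquad \epsilon=O(1/\ell+\ell/L). \tag{6}
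$$

In case (a) the implied constant does not depend on $\lambda$.

### 2.4 Thermodynamic limit

Introduce

$$
A_j=e^{\lambda(Q_j-Nu_j)},\qquad M=\sum_{j=0}^mA_j,\qquad Z_L(u)=\operatorname{Tr}M^{-r}.
$$

The constraints in (2), including normalization, read $\operatorname{Tr}\rho A_j=1$ for $j=0,\dots,m$.

**Theorem 1.** *The limit $s_\alpha(u)=\lim N^{-1}\ln Z_L(u)$ exists for every $u$ and is concave. If $u$ is admissible, then for large $N$ the constraints can be met and*

$$
\ln Z_L(u)-r\ln2\le S_N(u)\le\ln Z_L(u)+r\ln(m+1). \tag{7}
$$

*Hence $S_N(u)/N\to s_\alpha(u)$. Each $u\in\mathcal U$ is admissible when $\lambda$ is small enough.*

*Existence.* The function $M\mapsto\operatorname{Tr}M^{-r}$ is decreasing in the operator order. Let $A_j^{(\ell)}$ be the operators of one subcube. Then (6) gives

$$
\frac1N\ln Z_L=\frac1N\ln\operatorname{Tr}\Big(\sum_j(A_j^{(\ell)})^{\otimes n}\Big)^{-r}+O(1/\ell+\ell/L). \tag{8}
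$$

Since $\sum_j(A_j^{(\ell)})^{\otimes n}\le(\sum_jA_j^{(\ell)})^{\otimes n}$, it follows that

$$
\liminf_L N^{-1}\ln Z_L\ge\ell^{-d}\ln Z_\ell-O(1/\ell).
$$

The sequence $N^{-1}\ln Z_L$ is bounded, so it converges. Concavity follows in the same way, by using $u'$ in a fraction $t$ of the subcubes and $u''$ in the others.

*Upper bound in (7).* The constraints give $\operatorname{Tr}\rho M=m+1$. In an eigenbasis of $M$, concavity and Hölder's inequality give

$$
\operatorname{Tr}\rho^\alpha\le\sum_i\rho_{ii}^\alpha\le(\operatorname{Tr}\rho M)^\alpha\,(\operatorname{Tr}M^{-r})^{1-\alpha}.
$$

*Lower bound in (7).* Put $\rho'=M^{-r-1}/(2Z_L)$. Then $\operatorname{Tr}\rho'M=1/2$, so the numbers $y_k=1-\operatorname{Tr}\rho'A_k$ lie in $[1/2,1]$.

Rescale the $\tau_j$ of (3) so that $\operatorname{Tr}\tau_jA_j=1$. Then $\operatorname{Tr}\tau_jA_k=\delta_{jk}+R_{kj}$ with $0\le R_{kj}\le e^{-\lambda\delta N}$. For large $N$ the map $x\mapsto y-Rx$ is a contraction of $[0,1]^{m+1}$. With its fixed point $x$, the operator $\rho=\rho'+\sum_jx_j\tau_j$ meets all the constraints. Moreover,

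$$
\operatorname{Tr}\rho^\alpha\ge\operatorname{Tr}\rho'^{\,\alpha}=2^{-\alpha}Z_L^{1-\alpha}.
$$

*Admissibility.* Let $u\in\mathcal U$. For small $\delta$ there are states $\nu_j$, $j\ge1$, with densities equal to $u$ except that $u_j$ is raised by $3\delta$. There is also $\nu_0$ with all densities lowered by $3\delta$.

Let $\tau_j$ be the product of the restrictions of $\nu_j$ to the subcubes, with any state on the remaining sites. By (6), $N^{-1}\langle Q_k\rangle_{\tau_j}$ equals the KN average per site in one subcube, up to $O(1/\ell+\ell/L)$. As $\lambda\to0$ that average tends to $q_k(\nu_j)+O(1/\ell)$. Choose first $\ell$, then $\lambda$, so that the total error is below $\delta$ for large $L$. This gives (3). ∎

## 3 Nonlinear averages and commutators

### 3.1 Loops

Let $\Delta$ be the simplex of probability vectors $(w_0,\dots,w_m)$. A *loop* is a measurable map $x$ from the unit circle to $\Delta$. Write $\oint$ for the average over the circle and $\hat x_j(n)=\oint x_je^{-in\theta}$. To a loop we associate

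$$
w=\oint x,\qquad a_{jk}(x)=\operatorname{Im}\sum_{n\ge1}\hat x_j(n)\,\overline{\hat x_k(n)} . \tag{9}
$$

The antisymmetric matrix $a(x)$ is bounded and depends continuously on $x$ in $L^2$. We abbreviate $w\cdot Q=\sum_jw_jQ_j$ and $a\cdot C=\sum_{j<k}a_{jk}C_{jk}$, and similarly for the densities.

Let $\mathcal P$ be the closure of the set of pairs $(w,a)$ that come from loops whose values are *vertices* of $\Delta$. This compact set depends only on $m$. It is convex, as shown in the appendix. It is invariant under $a\to-a$, by reflection of the circle. In particular it contains $(w,0)$ for every $w\in\Delta$.

### 3.2 An interpolation inequality

In the rest of section 3, the letter $c$ denotes constants that depend only on the interactions.

**Lemma 1.** *There is $\lambda_0\in(0,1/J]$ with the following property. Let $t$ be real with $|t|\le\lambda_0$, and let $x$ be a loop with data $(w,a)$. Let $F$ be holomorphic near the closed unit disc, with $F(0)\neq0$ and values in the Hilbert space of $\Lambda$ tensored with any $\mathbb C^k$. Then*

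$$
\ln\big\langle F(0),e^{\,t\,w\cdot Q+t^2a\cdot C}F(0)\big\rangle\le\oint\ln\big\langle F,e^{\,t\,x\cdot Q}F\big\rangle+cN|t|^3. \tag{10}
$$

*If the charges commute, this holds for all real $t$ with $c=0$.*

*Proof.* We may assume that $x$ is smooth. The general case follows by Poisson smoothing and dominated convergence in the fixed cube. We may also assume that $F$ has no zeros in the closed disc. Indeed, zeros can be divided out as a scalar polynomial $P$, and $\ln|P|$ is subharmonic.

Green's formula on the disc reads

$$
h(0)=\oint h-\int\partial\bar\partial h\,d\mu,\qquad d\mu=\frac2\pi\ln\frac1{|z|}\,d^2z . \tag{11}
$$

Extend $x$ harmonically to the disc, and define real functions $g_{jk}$ by

$$
\partial\bar\partial g_{jk}=\operatorname{Im}\big(\overline{\partial x_j}\,\partial x_k\big),\qquad g_{jk}=0\text{ on the circle}.
$$

Since $\partial x_j=\sum_{n\ge1} n\,\hat x_j(n)z^{n-1}$ and $\int n^2|z|^{2n-2}d\mu=1$, one has

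$$
g_{jk}(0)=-\int\operatorname{Im}\big(\overline{\partial x_j}\,\partial x_k\big)\,d\mu=a_{jk}. \tag{12}
$$

The functions $\frac14(x_j^2+x_k^2)\pm g_{jk}$ are subharmonic, so $|g_{jk}|\le1/4$. Applying (11) to $x_j^2$ and to $g_{jk}^2$ gives

$$
\int|\partial x_j|^2d\mu\le\tfrac12,\qquad
\int|\partial g_{jk}|^2d\mu\le\int|g_{jk}|\,|\partial\bar\partial g_{jk}|\,d\mu\le\tfrac18 .
$$

Thus $E=\sum_j|\partial x_j|^2+\sum_{j<k}|\partial g_{jk}|^2$ satisfies $\int E\,d\mu\le c$, *uniformly in the loop*.

Put $Y=t\,x\cdot Q+t^2g\cdot C$ and $G=e^Y$. Consider the curvature

$$
\Theta=\bar\partial(G^{-1}\partial G)=\bar\partial\sum_{n\ge0}\frac{(-\operatorname{ad}Y)^n\,\partial Y}{(n+1)!}.
$$

There is no term of order $t$, because $x$ is harmonic. The terms of order $t^2$ are

$$
t^2\Big(\partial\bar\partial g\cdot C-\tfrac12[\bar\partial x\cdot Q,\partial x\cdot Q]\Big),
$$

and they cancel by the definition of $g$. By (5), the rest of the term $n=1$ has norm at most $cN|t|^3E$.

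For $n\ge2$, the derivative $\bar\partial$ produces $n+1$ nested commutators. Each is a combination of those in (5), with coefficients of total modulus at most $(c|t|)^{n+1}E$. The factorials cancel, and the series is geometric for small $|t|$. Hence

$$
\|\Theta\|\le cN|t|^3E. \tag{13}
$$

For commuting charges $\Theta=0$.

The operator $G\Theta=\partial\bar\partial G-(\bar\partial G)G^{-1}\partial G$ is Hermitian. So $G^{1/2}\Theta G^{-1/2}$ is Hermitian and has the spectrum of $\Theta$, which gives $G\Theta\ge-\|\Theta\|G$.

Let $v=\langle F,GF\rangle$ and $\nabla F=\partial F+G^{-1}(\partial G)F$. Then

$$
\partial v=\langle F,G\nabla F\rangle,\qquad
\partial\bar\partial v=\langle\nabla F,G\nabla F\rangle+\langle F,G\Theta F\rangle .
$$

The Cauchy-Schwarz inequality yields $\partial\bar\partial\ln v\ge-\|\Theta\|$. Now apply (11) to $\ln v$ and use (12) and (13). ∎

Replacing $Q_j$ by $Q_j-Nu_j$ adds the same constant to both sides of (10). We use the lemma in this shifted form.

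### 3.3 Variation principle

**Theorem 2.** *For $1/2<\alpha<1$, $\lambda\le\lambda_0$ and every $u$,*

$$
\Big|\,s_\alpha(u)-\max_\nu\min_{(w,a)\in\mathcal P}\Big\{s(\nu)-\alpha\beta_0\big[w\cdot(q(\nu)-u)+\lambda\,a\cdot\Omega(\nu)\big]\Big\}\Big|\le c\,\beta_0\lambda^2 . \tag{14}
$$

For $p=(w,a)\in\mathcal P$ write

$$
K(p)=\lambda\,w\cdot(Q-Nu)+\lambda^2a\cdot C .
$$

*Upper bound.* For a vertex-valued loop, $e^{\lambda x\cdot(Q-Nu)}$ is at each point one of the $A_j$, and is therefore at most $M$. Lemma 1 with constant $F$ gives $e^{K(p)}\le e^{cN\lambda^3}M$. By continuity this holds for all $p\in\mathcal P$. Hence

$$
\ln Z_L\le\ln\operatorname{Tr}e^{-rK(p)}+cNr\lambda^3 .
$$

Apply (4) and minimize over $p$. The expression in braces in (14) is affine in each variable, upper semicontinuous in $\nu$, and continuous in $p$. Both variables range over compact convex sets, so minimum and maximum may be interchanged [16].

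*Lower bound.* Fix $\nu$, and let $\sigma$ be its restriction to a cube of side $\ell$. For the moment $A_j$ and $K(p)$ refer to this cube. Put $\gamma=1-1/r\in(0,1)$.

The Golden-Thompson inequality and the finite-volume Gibbs variation principle give, for Hermitian $K$,

$$
\ln\operatorname{Tr}\sigma^\gamma e^{-K}\ge\ln\operatorname{Tr}e^{\gamma\ln\sigma-K}\ge\frac{S(\sigma)}r-\operatorname{Tr}\sigma K . \tag{15}
$$

Here $S$ is the von Neumann entropy. The outer inequality extends to singular $\sigma$ by continuity.

Let the $A_j$ act by left multiplication on matrices, with the Hilbert-Schmidt scalar product. Set

$$
\xi=\sigma^{\gamma/2},\qquad\varphi(\eta)=\min_j\ln\langle\eta,A_j^{-1}\eta\rangle .
$$

Take any $F$ holomorphic near the closed disc with $F(0)=\xi$. At each point of the circle, let $x$ be the vertex with the first index $j$ that attains the minimum in $\varphi(F)$. Lemma 1 with $t=-\lambda$ gives

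$$
\oint\varphi(F)\ge\ln\operatorname{Tr}\sigma^\gamma e^{-K(w,-a)}-c\ell^d\lambda^3 .
$$

Since $(w,-a)\in\mathcal P$, inequality (15) shows that

$$
\oint\varphi(F)\ge T:=\frac{S(\sigma)}r-\max_{p\in\mathcal P}\operatorname{Tr}\sigma K(p)-c\ell^d\lambda^3 .
$$

This bound does not depend on $F$, so Lemma 2 of the appendix applies. Put $M_n=\sum_jA_j^{\otimes n}$. For every $T'<T$, and all multiples $n$ of some integer $n_0$,

$$
e^{nT'-O(\ln n)}\le\operatorname{Tr}(\sigma^{\otimes n})^\gamma M_n^{-1}\le\big(\operatorname{Tr}M_n^{-r}\big)^{1/r}.
$$

The last step is Hölder's inequality with $\gamma+1/r=1$.

Insert this in (8), with $L$ running through the multiples of $n_0\ell$. One obtains

$$
s_\alpha(u)\ge rT/\ell^d-O(1/\ell).
$$

As $\ell\to\infty$, the quantity $rT/\ell^d$ tends to the minimum over $\mathcal P$ in (14), minus $c\alpha\beta_0\lambda^2$. Maximizing over $\nu$ completes the proof. ∎

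## 4 Solutions

### 4.1 Commuting charges

If the charges commute, the error term in Lemma 1 is absent. For $\alpha>1/2$, under any of (a)–(c), the same proof then gives

$$
s_\alpha(u)=\max_\nu\Big\{s(\nu)-\alpha\beta_0\max_{0\le j\le m}(q_j(\nu)-u_j)\Big\}.
$$

Suppose that $s_G$ has at $u$ a gradient $\beta$ with $\beta_j\ge0$ and $\sum_j\beta_j\le\alpha\beta_0$. Concavity gives

$$
s(\nu)\le s_G(u)+\beta\cdot(q(\nu)-u). \tag{16}
$$

It follows that $s_\alpha(u)=s_G(u)$ exactly. In this range of temperatures, any deviation from the Gibbs entropy is therefore due to commutators.

### 4.2 The first correction

Fix $\beta_0$ and a point $u\in\mathcal U$ where $s_G$ is differentiable. By concavity, almost every point of $\mathcal U$ is such a point. Assume that the inverse temperatures $\beta_j=\partial s_G/\partial u_j$ satisfy

$$
\beta_j>0,\qquad\sum_{j=1}^m\beta_j<\beta_0 . \tag{17}
$$

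Then $w_j^*=\beta_j/\beta_0$ and $w_0^*=1-\sum_j\beta_j/\beta_0$ define an interior point of $\Delta$. Put

$$
W(\Omega)=\max\{a\cdot\Omega:(w^*,a)\in\mathcal P\}.
$$

**Theorem 3.** *As $\alpha\uparrow1$,*

$$
s_\alpha(u)=s_G(u)-(1-\alpha)\,\beta_0^2\min_{\nu\in\mathcal G(u)}W(\Omega(\nu))+o(1-\alpha). \tag{18}
$$

*The coefficient of $1-\alpha$ vanishes if and only if $\Omega(\nu)=0$ for some $\nu\in\mathcal G(u)$.*

*Proof.* We use the usual perturbation argument for saddle values. Since $\alpha\beta_0=\beta_0-\lambda$, the expression in braces in (14) equals $\Gamma_0+\lambda\Gamma_1+O(\lambda^2)$, uniformly, where

$$
\Gamma_0=s(\nu)-\beta_0\,w\cdot(q(\nu)-u),\qquad
\Gamma_1=w\cdot(q(\nu)-u)-\beta_0\,a\cdot\Omega(\nu).
$$

Let $\psi(\lambda)$ be the saddle value of $\Gamma_0+\lambda\Gamma_1$, and let $(\nu_\lambda,p_\lambda)$ be a saddle point. By Theorem 2, $s_\alpha(u)=\psi(\lambda)+O(\lambda^2)$.

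Consider first $\lambda=0$. For $\nu\in\mathcal G(u)$ one has $\Gamma_0=s_G(u)$ for every $p$. For $w=w^*$, inequality (16) gives $\Gamma_0\le s_G(u)$ for every $\nu$. Hence $\psi(0)=s_G(u)$, and these choices are optimal.

There are no other optimal choices. If $\nu$ is optimal, the affine function $w\mapsto\Gamma_0$ is minimal at the interior point $w^*$. It is then constant, which forces $\nu\in\mathcal G(u)$. If $(w,a)$ is optimal, then $\beta_0(w_1,\dots,w_m)$ is a supergradient of $s_G$ at $u$, so $w=w^*$.

For any $\nu$ and $p$ that are optimal at $\lambda=0$, the saddle inequalities give

$$
\Gamma_1(\nu,p_\lambda)\le\frac{\psi(\lambda)-\psi(0)}\lambda\le\Gamma_1(\nu_\lambda,p).
$$

By compactness and semicontinuity, the limit points of $\nu_\lambda$ and $p_\lambda$ are optimal at $\lambda=0$. The function $\Gamma_1$ is continuous. So every limit point of the difference quotient is both at least and at most $\max_\nu\min_p\Gamma_1$, taken over the optimal sets. On those sets $\Gamma_1=-\beta_0\,a\cdot\Omega(\nu)$. This proves (18).

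Clearly $W(0)=0$. Suppose that $\Omega_{jk}\ne0$, and take the loop that visits the vertices $0,j,k$ on three equal arcs. It has $a\cdot\Omega=a_{jk}\Omega_{jk}$, and $a_{jk}\neq0$ by (23) below. A suitable orientation makes $a\cdot\Omega$ positive. A convex combination with constant loops has mean $w^*$, so $W(\Omega)>0$. Since $W$ is continuous and $\mathcal G(u)$ is compact, the last claim follows. ∎

By (16), each $\nu\in\mathcal G(u)$ is an equilibrium state for $\sum_j\beta_jQ_j$. Its stationarity, applied to a local density of $Q_k$, gives

$$
\sum_j\beta_j\,\Omega_{jk}(\nu)=0. \tag{19}
$$

For two charges this forces $\Omega=0$. A first-order effect therefore needs at least three charges.

### 4.3 Three charges

Let $\mathcal L$ be Lobachevsky's function,

$$
\mathcal L(\theta)=-\int_0^\theta\ln|2\sin t|\,dt=\frac12\sum_{n\ge1}\frac{\sin2n\theta}{n^2}.
$$

For a probability vector $b=(b_1,b_2,b_3)$ put

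$$
V(b)=\frac{\mathcal L(\pi b_1)+\mathcal L(\pi b_2)+\mathcal L(\pi b_3)}{2\pi^2}. \tag{20}
$$

The numerator is the volume of the ideal hyperbolic tetrahedron with dihedral angles $\pi b_j$ [17]. It is positive inside the triangle of probability vectors and zero on its boundary.

**Theorem 4.** *In the setting of Theorem 3, let $m\ge3$, and suppose that the charges $Q_j$ with $j>3$, if any, commute with all the charges. Put $B=\beta_1+\beta_2+\beta_3$, $b_j=\beta_j/B$ and $\kappa=\Omega_{12}+\Omega_{23}+\Omega_{31}$. Then*

$$
s_\alpha(u)=s_G(u)-(1-\alpha)\,\beta_0B\,V(b)\min_{\nu\in\mathcal G(u)}|\kappa(\nu)|+o(1-\alpha). \tag{21}
$$

*Proof.* By (19),

$$
(\Omega_{23},\Omega_{31},\Omega_{12})=\kappa\,(b_1,b_2,b_3). \tag{22}
$$

We must show that $W(\Omega)=(B/\beta_0)V(b)|\kappa|$.

*Lower bound.* Let $y$ visit the vertices $1,2,3$ on consecutive arcs of normalized lengths $b_1,b_2,b_3$. Then

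$$
\hat y_1(n)\,\overline{\hat y_2(n)}=e^{i\pi n(b_1+b_2)}\,\frac{\sin\pi nb_1\,\sin\pi nb_2}{\pi^2n^2}.
$$

The identity $4\sin s\,\sin t\,\sin(s+t)=\sin2s+\sin2t-\sin(2s+2t)$ now gives

$$
a_{12}(y)=V(b). \tag{23}
$$

Any loop with $y_1+y_2+y_3=1$ has $a_{12}=a_{23}=a_{31}$, and hence $a\cdot\Omega=\kappa\,a_{12}$. Choose the orientation according to the sign of $\kappa$. Take the convex combination of this loop, with weight $B/\beta_0$, and of the constant loops at the other vertices, with weights $w_j^*$. It has mean $w^*$ and gives the claimed value.

*Upper bound.* Regard $V$ as a function of $(y_1,y_2)$ and put $c_j=\cot\pi y_j$. Its Hessian is given by

$$
-V''=\frac12\begin{pmatrix}c_1+c_3&c_3\\c_3&c_2+c_3\end{pmatrix}.
$$

The diagonal entries are positive. The determinant is $\frac14(c_1c_2+c_2c_3+c_3c_1)=\frac14$, because the three angles sum to $\pi$. The Hermitian matrices

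$$
-V''\pm\frac12\begin{pmatrix}0&i\\-i&0\end{pmatrix}
$$

thus have positive trace and zero determinant, so they are positive semidefinite.

For the harmonic extension of a smooth loop $y$ inside the triangle, this implies

$$
-\partial\bar\partial\,V(y)\ge\big|\operatorname{Im}(\overline{\partial y_1}\,\partial y_2)\big| .
$$

With (11) and (12) one obtains

$$
|a_{12}(y)|\le V\Big(\oint y\Big)-\oint V(y). \tag{24}
$$

By approximation, (24) holds for every loop in the closed triangle.

Now let $x$ be any vertex-valued loop in $\Delta$, with mean $w$. Put

$$
y_j=x_j+b_j(1-x_1-x_2-x_3),\qquad j=1,2,3 .
$$

Because $b$ lies in the kernel of the $3\times3$ block of $\Omega$, one has $a(x)\cdot\Omega=a(y)\cdot\Omega=\kappa\,a_{12}(y)$. The loop $y$ equals $b$ on a set of measure $1-w_1-w_2-w_3$ and is at a vertex elsewhere. Therefore

$$
\oint V(y)=(1-w_1-w_2-w_3)V(b).
$$

As $w\to w^*$, the mean of $y$ tends to $b$, and the right-hand side of (24) tends to $(B/\beta_0)V(b)$. This bounds $W(\Omega)$ as required. ∎

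### 4.4 The Heisenberg model

Let $Q_1,Q_2,Q_3$ be the components of the total spin. Let $Q_4$ be any rotation-invariant energy of finite range, for instance that of the Heisenberg model. The spin commutation relations give

$$
(\Omega_{23},\Omega_{31},\Omega_{12})=-(u_1,u_2,u_3)
$$

in every state of $\mathcal G(u)$, so the minimum in (21) drops out. Under the assumptions of section 4.2,

$$
s_\alpha(u)=s_G(u)-(1-\alpha)\,\beta_0B\,|u_1+u_2+u_3|\,V(b)+o(1-\alpha). \tag{25}
$$

For nonzero magnetization, (22) gives $b_j=u_j/(u_1+u_2+u_3)$. The interaction enters the correction only through $B$. Formula (25) holds in all dimensions, for any spin, and also where phases coexist.

### 4.5 Two-level systems

Take independent spins $1/2$ with only the three spin constraints. For $|u|<1/2$,

$$
s_G(u)=-\sum_\pm\big(\tfrac12\pm|u|\big)\ln\big(\tfrac12\pm|u|\big).
$$

Choose $u_1=u_2=u_3<0$. Then $|\kappa|=\sqrt3\,|u|$ and $B=\sqrt3\ln\frac{1+2|u|}{1-2|u|}$. The tetrahedron is regular, with volume $v_3=1.01494\ldots$ For $B<\beta_0$ one obtains

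$$
s_\alpha(u)=s_G(u)-\frac{3v_3}{2\pi^2}\,(1-\alpha)\,\beta_0\,|u|\ln\frac{1+2|u|}{1-2|u|}+o(1-\alpha).
$$

The constant $3v_3/2\pi^2=0.1542\ldots$ agrees with the one that Mariño and Zakany [13] found, by means of the quantum dilogarithm, for the operator $e^{\mathsf x}+e^{\mathsf y}+e^{-\mathsf x-\mathsf y}$ at large $\hbar$.

## 5 Discussion

The extensivity shown in [1] concerned product distributions and one classical constraint. Theorem 1 establishes it for the maximal entropy itself, with interactions and with any finite number of quantum constraints.

The examples of [1] suggested that Rényi thermostatistics stays close to the standard formalism. For commuting charges, section 4.1 makes this an identity of entropy densities over a whole range of temperatures. For non-commuting charges, Theorems 3 and 4 show that the two formalisms differ already at first order in $1-\alpha$. The difference is governed by the commutator densities, which do not appear in the Gibbs variation principle.

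Some cases are not covered. We have not treated $\alpha>1$ or mean-field interactions. For general quantum interactions in $d\ge2$, existence of the limit is proved only for $\lambda\le1/J$. Outside the setting of Theorem 4, the coefficient $W$ is given by a variational problem over loops and not in closed form.

## Appendix

### Convexity of $\mathcal P$

Let $x',x''$ be vertex-valued loops with means $w',w''$, and let $I$ be an arc of measure $t$. Define $x^{(n)}(\theta)$ to be $x'(n\theta)$ on $I$ and $x''(n\theta)$ off $I$. Write $x^{(n)}=h+y^{(n)}$, where $h$ equals $w'$ on $I$ and $w''$ off $I$. Then $y^{(n)}\to0$ weakly in $L^2$, so the mean of $x^{(n)}$ tends to $tw'+(1-t)w''$.

Let $\Pi$ be the projection on positive frequencies, so that $a_{jk}(x)=\operatorname{Im}\oint(\Pi x_j)\,x_k$. One has $a(h)=0$, because the nonconstant parts of the components of $h$ are real multiples of a single function. The mixed terms in $a(h+y^{(n)})$ tend to zero by weak convergence.

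For bounded $\chi$, and for $f\in L^2$ with mean zero,

$$
\big\|\Pi\big(\chi\,f(n\,\cdot)\big)-\chi\,(\Pi f)(n\,\cdot)\big\|_2\to0 .
$$

This is clear for $f=e^{ik\theta}$ with $k\ne0$, and follows in general by density. Also $\oint\chi\,f(n\,\cdot)\to\oint\chi\oint f$ for integrable $f$. Applying both facts with the indicators of $I$ and of its complement gives

$$
a(y^{(n)})\to t\,a(x')+(1-t)\,a(x'').
$$

Hence $\mathcal P$ is convex.

### Discs and tensor powers

The next lemma is a direct consequence of two classical theorems.

1. Poletsky's theorem [11]: if $\varphi:\mathbb C^k\to[-\infty,\infty)$ is upper semicontinuous, then the infimum of $\oint\varphi(F)$, over maps $F$ holomorphic near the closed disc with $F(0)=\xi$, is a plurisubharmonic function of $\xi$.
2. The polynomial hull of a compact subset of $\mathbb C^k$ equals its hull with respect to plurisubharmonic functions on $\mathbb C^k$ [18, Theorem 4.3.4].

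**Lemma 2.** *Let $A_0,\dots,A_m$ be positive definite on $\mathbb C^k$, and put $\varphi(\eta)=\min_j\ln\langle\eta,A_j^{-1}\eta\rangle$. Suppose that $\oint\varphi(F)\ge T$ for all such $F$ with $F(0)=\xi$. Then for each $T'<T$ there is $n_0$ such that, for all multiples $n$ of $n_0$,*

$$
\Big\langle\xi^{\otimes n},\Big(\sum_jA_j^{\otimes n}\Big)^{-1}\xi^{\otimes n}\Big\rangle\ge\frac{e^{nT'}}{(m+1)(n+1)^k}.
$$

*Proof.* Rescale $\xi$ so that $T'=0$. Poletsky's envelope is positive at $\xi$. By constant discs it is at most zero on the compact set $\mathcal K=\{\varphi\le0\}$. So $\xi$ lies outside the polynomial hull of $\mathcal K$.

Some *homogeneous* polynomial separates $\xi$ from $\mathcal K$. Suppose not. Since $\mathcal K$ is invariant under phase rotations, the homogeneous parts of any polynomial $P$ are bounded on $\mathcal K$ by $\|P\|_{\mathcal K}$. Then $|P(t\xi)|\le\|P\|_{\mathcal K}/(1-t)$ for $0<t<1$. Applying this to powers of $P$ removes the denominator. Letting $t\to1$ puts $\xi$ in the hull, a contradiction.

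Thus there is a homogeneous $P$, of degree $n_0\ge1$, with $\|P\|_{\mathcal K}\le1\le|P(\xi)|$. Write $P(\eta)^{n/n_0}=\langle v,\eta^{\otimes n}\rangle$ with $v$ a symmetric tensor.

For every unit vector $\zeta$ one has $A_j^{1/2}\zeta\in\mathcal K$. The average of $|\zeta^{\otimes n}\rangle\langle\zeta^{\otimes n}|$ over the unit sphere is the projection on the symmetric subspace, divided by its dimension. That dimension is at most $(n+1)^k$, so $\langle v,A_j^{\otimes n}v\rangle\le(n+1)^k$.

With $M_n=\sum_jA_j^{\otimes n}$, the Cauchy-Schwarz inequality gives

$$
1\le|\langle v,\xi^{\otimes n}\rangle|^2\le\langle v,M_nv\rangle\,\langle\xi^{\otimes n},M_n^{-1}\xi^{\otimes n}\rangle ,
$$

and the claim follows. ∎
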